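\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\polyloglog}{polyloglog}

\title{A Simple Deterministic Algorithm\\ for Sparse Nonnegative Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms for Subset Sum, 3SUM and pattern matching need the convolution
$A \star B$ of two long but \emph{sparse} vectors of nonnegative integers.
Bringmann, Fischer and Nakos (SODA~'22) showed how to compute it
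deterministically in time $O(t \polylog(n\Delta))$, where $n$ is the length of
the vectors, $t$ is the number of nonzero output entries and $\Delta$ is the
largest of them. Their proof uses fast algorithms for transposed Vandermonde
matrices, elements of large order in extension fields, and Chinese remaindering.

We give an elementary proof of their theorem, with no loss in running time. Its
only subroutines are sorting, binary search and dense convolution. We hash the
indices by multiply-shift hashing and choose the multiplier one bit at a time.
The observation that makes this fast is that the conditional expected number of
collisions can be computed by sorting, without enumerating pairs of indices.
\end{abstract}

\section{Introduction}
If two integer vectors $A$ and $B$ list the coefficients of two polynomials,
then their \emph{convolution} $A \star B$ lists the coefficients of the product:
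$(A \star B)_z = \sum_{x+y=z} A_x B_y$. In algorithm design the entries usually
count something and are therefore \emph{nonnegative}. For example, the
convolution of the indicator vectors of two sets $X$ and $Y$ is supported on the
sumset $X+Y$.

The Fast Fourier Transform (FFT) convolves vectors of length $n$ in time
near-linear in $n$. In applications to pattern matching~\cite{CH02},
3SUM~\cite{CL15} and Subset Sum~\cite{BN20,JM26}, however, the number $t$ of
nonzero output entries can be far smaller than $n$. The \emph{sparse nonnegative
convolution} problem asks for a running time near-linear in $t$.

\paragraph*{Randomized Algorithms}
Cole and Hariharan~\cite{CH02} achieved Las Vegas time $O(t \log^2 n)$. After
improvements by Bringmann, Fischer and Nakos~\cite{BFN21,BFN22}, Jin and
Xu~\cite{JX24} reached Las Vegas time $O(t \log t)$, and Vaughn~\cite{Vau26}
recently gave a simpler algorithm with the same expected time. The common plan
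is to hash the indices to about $t$ buckets in a way that nearly respects
addition, convolve the short vectors, and recover the entries that escaped
collisions.

\paragraph*{Deterministic Algorithms}
The obstacle to derandomizing this plan is the cost of finding the hash
functions. Amir, Kapah and Porat~\cite{AKP07} need quadratic preprocessing. Chan
and Lewenstein~\cite{CL15} assemble a modulus from several small primes and
obtain time $t \cdot 2^{O(\sqrt{\log t \log\log n})}$ when a small superset of
the output support is known. Bringmann and Nakos~\cite{BN21} showed how to supply
such a superset by scaling. See~\cite{JX24} for a discussion of the
super-logarithmic overhead of this kind of derandomization.

Bringmann, Fischer and Nakos~\cite{BFN22} obtained near-linear time by replacing
hashing with algebra. They evaluate and interpolate sparse polynomials at the
powers of a field element, using fast algorithms for transposed Vandermonde
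matrices~\cite{KL88}. The element must have large order, so they construct it in
an extension field of small characteristic, following Cheng~\cite{Che07}. Such a
field reveals the output only modulo a small prime, so they repeat the
computation for many primes and apply the Chinese Remainder Theorem. We know of
no simpler proof of their theorem in the literature, and we ask:
\begin{center}
\emph{Does plain hashing already give\\ a deterministic near-linear-time algorithm?}
\end{center}

\subsection{Our Results}
We show that it does, and obtain a short proof of the main theorem
of~\cite{BFN22}.

\begin{theorem}[Deterministic Sparse Nonnegative Convolution]\label{thm:main}
Let $A, B \in \Nat^n$, and write $t = \norm{A \star B}_0$ and
$\Delta = \norm{A \star B}_\infty$. Given $A$ and $B$, one can compute
$A \star B$ deterministically in time $O(t \log^5(n\Delta))$.
\end{theorem}

\noindent
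The algorithm needs no advance knowledge of $t$, $\Delta$ or the output support.
For comparison, the explicit bound in~\cite{BFN22} is
$O(t \log^5(n\Delta) \polyloglog(n\Delta))$. Our algorithm is a black-box
reduction to $O(\log t \log n)$ dense convolutions of length $O(t)$. If each of
these is charged the customary $O(t \log t)$ word operations, the total time is
$O(t \log^2 t \log^3 n)$.

\subsection{Technical Overview}
The proof has three parts, and Algorithm~\ref{alg:main} puts them together. The
first and third parts are known techniques, which we prove in full.

\paragraph*{Part 1: Reading Off Isolated Entries}
Suppose that we know a set $T$ of $O(t)$ candidates that contains the output
support. We hash to $m = O(t)$ buckets by $h(x) = \floor{ax/n} \bmod m$. This is
the multiply-shift scheme of Dietzfelbinger et al.~\cite{Die96,DHKP97}, and it
is additive up to an error of one, as exploited in~\cite{BDP08}. Hence a single
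dense convolution reveals the output entry at every candidate that has no other
candidate in the same or an adjacent bucket. As in~\cite{CL15}, it is enough to
isolate half of the remaining candidates at a time.

\paragraph*{Part 2: Finding a Good Multiplier}
A random multiplier $a$ brings few pairs of candidates close together. We fix the
bits of $a$ from the lowest to the highest, never letting the conditional
expected number of close pairs increase. This expectation is a sum of up to
$|T|^2$ terms. Group the pairs $(z,z')$ by the largest power of two dividing
$z-z'$. Within a group, all nonzero terms are \emph{equal}, and for a fixed $z$
the term is nonzero exactly when a certain residue of $az'$ lies in a cyclic
\emph{interval}. So each of the $O(\log n)$ groups can be summed by sorting and
binary search.

\paragraph*{Part 3: Computing the Support by Scaling}
To obtain $T$ we use the scaling idea of~\cite{BN21}, which also appears
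in~\cite{BFN22}. In our variant, we first solve the instance in which the lowest
bit of every index has been deleted. Each of its nonzero outputs gives three
candidates.

\paragraph*{Comparison to Earlier Derandomizations}
Of the proof in~\cite{BFN22} only the scaling idea remains. Vandermonde systems,
finite fields, irreducible polynomials, large-order elements, primes and Chinese
remaindering all disappear. In their place stand one inequality about rounding
and one counting argument.

Choosing a multiply-shift multiplier by conditional expectations is due to
Raman~\cite{Ram96}, whose construction takes time quadratic in the number of
keys. Near-linear constructions of other hash functions are known from the study
of dictionaries~\cite{AN96,HMP01,Ruz09}. In particular, Hagerup, Miltersen and
Pagh~\cite{HMP01} and Ru\v{z}i\'c~\cite{Ruz09} steer their searches by counting
colliding pairs in bulk. Isolation by conditional expectations has also been
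used for sparse matrix multiplication~\cite{ABFK24}. Our contribution is the
near-linear-time computation of the conditional expectations for multiply-shift
hashing (Lemma~\ref{lem:potential}), and the observation that this suffices for
Theorem~\ref{thm:main}.

\subsection{Discussion and Open Problems}
We leave two questions from~\cite{BFN22} open.
\begin{enumerate}
\item Can the dependence on $n$ be removed from the deterministic running time?
We have made no attempt to optimize logarithmic factors.
\item Can negative entries be handled in deterministic near-linear time? The
algebraic approach has an advantage here: it needs nonnegativity only to find
the support, whereas we also use it to read off the entries.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Machine Model}
As in~\cite{BFN22}, we use a Word RAM in which an index or an input entry
occupies $O(1)$ words. Vectors are stored as lists of their nonzero entries,
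except that the short hashed vectors are stored as arrays.

\paragraph*{Notation}
We write $\Nat = \{0,1,2,\dots\}$ and $[n] = \{0,\dots,n-1\}$. The remainder
$x \bmod m$ lies in $[m]$, also for negative $x$. Logarithms are binary, and
inside $O(\cdot)$ they are taken to be at least~$1$. For a nonnegative
vector~$A$, the set of its nonzero positions is $\supp(A)$, their number is
$\norm{A}_0$, the sum of its entries is $\norm{A}_1$, and its largest entry is
$\norm{A}_\infty$. A map $f$ on indices acts on vectors by
$f(A)_j = \sum_{x : f(x) = j} A_x$. Vectors $P, Q$ indexed by
$\Int_m = \Int/m\Int$ have the cyclic convolution
$(P \star_m Q)_j = \sum_{i \in \Int_m} P_i Q_{j-i}$.

\paragraph*{Basic Facts}
By padding with zeros we assume that $n \geq 2$ is a power of two. We also assume
$A, B \neq 0$, as otherwise the output is zero. Nonnegative terms cannot cancel,
so
\begin{equation}\label{eq:sumset}
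  \supp(A \star B) = \supp(A) + \supp(B).
\end{equation}
In particular $\norm{A}_0, \norm{B}_0 \leq t < 2n$. For all real numbers $u$ and
$v$ we have
\begin{equation}\label{eq:floor}
  \floor{u+v} - 1 \;\leq\; \floor{u} + \floor{v} \;\leq\; \floor{u+v}.
\end{equation}

\paragraph*{Dense Convolution}
The one result that we import is that two $\ell$-bit integers can be multiplied
deterministically in $O(\ell \log \ell \log\log \ell)$ bit
operations~\cite{SS71}. It follows that $P \star_m Q$ can be computed in time
$O(m \log^3(mU))$ when $P$ and $Q$ have entries in $\{0,\dots,U\}$. Indeed, pack
each vector into an integer with $\lceil \log(mU^2+1) \rceil$ bits per entry,
multiply, unpack, and add up the entries whose positions agree modulo $m$.

\section{Deterministic Algorithm}
We now prove Theorem~\ref{thm:main}, following the three parts of the overview.
Given a nonempty set of candidates $T \subseteq [2n]$, let $m$ be the smallest
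power of two with $m \geq 8|T|$, and let $N = mn$. Then $N$ is a power of two and
$8n \leq N < 32n^2$. Each \emph{multiplier} $a \in [N]$ defines a hash function
\[
  h_a : [2n] \to \Int_m, \qquad h_a(x) = \floor{ax/n} \bmod m.
\]
A candidate $z \in T$ is \emph{isolated} under $a$ if there is no
$z' \in T \setminus \{z\}$ with $h_a(z) - h_a(z') \in \{-1,0,1\}$ in $\Int_m$.

\subsection{The Basic Step: Reading Off Isolated Entries}

\begin{lemma}[Isolated Entries]\label{lem:read}
Let $A, B \in \Nat^n$ satisfy $\supp(A \star B) \subseteq T$, and let
$D = h_a(A) \star_m h_a(B)$. If $z \in T$ is isolated under $a$, then
$(A \star B)_z = D_{h_a(z)} + D_{h_a(z)-1}$.
\end{lemma}
\begin{proof}
The vector $D$ is obtained by adding each product $A_x B_y$ to bucket
$h_a(x) + h_a(y)$. By~\eqref{eq:floor}, this bucket is $h_a(x+y)$ or
$h_a(x+y) - 1$. So every product with $x+y = z$ lands in one of the two distinct
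buckets $h_a(z)$ and $h_a(z) - 1$. Conversely, suppose that a nonzero product
$A_x B_y$ lands in one of them, and let $z' = x+y$. Then $z' \in T$
by~\eqref{eq:sumset}, and $h_a(z) - h_a(z') \in \{-1,0,1\}$. Since $z$ is
isolated, $z' = z$.
\end{proof}

\subsection{Finding a Good Multiplier}
Let $S \subseteq T$ be nonempty. In the algorithm, $S$ holds the candidates whose
entries are still unknown. Call a pair $(z,z') \in S \times T$ with $z \neq z'$
\emph{close} under $a$ if
\[
  \bigl(a(z-z') + 2n\bigr) \bmod N < 4n.
\]
For a power of two $q \leq N$ and for $a \in [q]$, let the \emph{potential}
$\Phi(a,q)$ be the expected number of close pairs under a uniformly random
multiplier $b \in [N]$ with $b \equiv a \pmod q$.

\begin{lemma}[Computing the Potential]\label{lem:potential}
We have $\Phi(0,1) < |S|/2$. Moreover, any value $\Phi(a,q)$ can be computed
exactly in deterministic time $O(|T| \log|T| \log n)$.
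\end{lemma}
\begin{proof}
Fix a pair with difference $d = z - z' \neq 0$, and let $e$ be the largest power
of two dividing~$d$. Since $|d| < 2n$, we have $e \leq n$. Put
\[
  g = \gcd(qd, N) = \min\{qe, N\}.
\]
Write $b = a + qr$ with $r$ uniform in $[N/q]$. The map $r \mapsto rqd$ is a
homomorphism from $\Int_{N/q}$ onto the multiples of $g$ in $\Int_N$. Hence
$(bd + 2n) \bmod N$ is uniform over the $N/g$ numbers
\[
  u,\; u+g,\; \dots,\; u+N-g, \qquad\text{where } u = (ad + 2n) \bmod g.
\]
If $g \leq 4n$, then $u < 4n$ and $g$ divides $4n$, so exactly $4n/g$ of these
numbers are less than $4n$. If $g > 4n$, then only $u$ can be less than $4n$. In
both cases,
\begin{equation}\label{eq:prob}
  \Pr\bigl[(z,z') \text{ is close under } b\bigr] =
  \begin{cases}
    \max\{g,4n\}/N & \text{if } (az - az' + 2n) \bmod g < 4n,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
For $q = 1$ we have $g = e \leq n$, so this probability is $4n/N = 4/m$.
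Therefore $\Phi(0,1) = 4|S|(|T|-1)/m < |S|/2$.

To compute $\Phi(a,q)$, we sum~\eqref{eq:prob} separately for each
$e \in \{1,2,4,\dots,n\}$. Fixing $e$ fixes $g$, so it suffices to count, for
every $z \in S$, the elements $z' \in T$ such that
\begin{enumerate}
\item[(i)] $z' \equiv z + e \pmod{2e}$, and
\item[(ii)] $az' \bmod g$ is among the $\min\{g,4n\}$ cyclically consecutive
residues modulo $g$ that end at $(az + 2n) \bmod g$.
\end{enumerate}
Here (i) says that $z - z'$ is an odd multiple of $e$, and (ii) restates the
condition in~\eqref{eq:prob}. Sort $T$ lexicographically by the key
$(z' \bmod 2e,\; az' \bmod g)$. For each $z$, the elements satisfying (i) and
(ii) form at most two contiguous blocks, whose ends we find by binary search.
This takes time $O(|T| \log |T|)$ for each of the $\log n + 1$ values of $e$. We
store the result as the integer $N \cdot \Phi(a,q) \leq N|T|^2$, so all numbers
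have $O(\log n)$ bits.
\end{proof}

\begin{lemma}[Deterministic Isolation]\label{lem:isolate}
In deterministic time $O(|T| \log|T| \log^2 n)$ we can find a multiplier under
which more than half of the elements of $S$ are isolated.
\end{lemma}
\begin{proof}
For $q < N$, conditioning on the next bit of the multiplier gives
\[
  \Phi(a,q) = \tfrac12 \bigl(\Phi(a,2q) + \Phi(a+q,2q)\bigr).
\]
Start with $a = 0$. For $q = 1,2,4,\dots,N/2$ in turn, replace $a$ by $a+q$ if
$\Phi(a+q,2q) < \Phi(a,2q)$. The potential never increases, so the final $a$
satisfies $\Phi(a,N) \leq \Phi(0,1) < |S|/2$. That is, fewer than $|S|/2$ pairs
are close under $a$. The time bound follows from Lemma~\ref{lem:potential},
because $\log N = O(\log n)$.

It remains to check that every non-isolated $z \in S$ is the first element of a
close pair. Take $z' \in T \setminus \{z\}$ and $\delta \in \{-1,0,1\}$ with
$h_a(z) - h_a(z') \equiv \delta \pmod m$. Since
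$ax \equiv n \cdot h_a(x) + (ax \bmod n) \pmod N$ for every $x$, we get
\[
  a(z-z') \equiv n\delta + (az \bmod n) - (az' \bmod n) \pmod N.
\]
The right-hand side lies strictly between $-2n$ and $2n$, so $(z,z')$ is close.
\end{proof}

\subsection{Computing the Support by Scaling}
It remains to supply the candidates. For $0 \leq k \leq \log n$, let
$f_k(x) = \floor{x/2^k}$ and
\[
  A^{(k)} = f_k(A), \qquad B^{(k)} = f_k(B), \qquad
  C^{(k)} = A^{(k)} \star B^{(k)},
\]
where $A^{(k)}$ and $B^{(k)}$ are still viewed as vectors of length $n$. Then
$C^{(0)} = A \star B$ and $\supp(C^{(\log n)}) = \{0\}$.

\begin{lemma}[Scaling]\label{lem:scale}
For $1 \leq k \leq \log n$, the set
$T = \{2z,\, 2z+1,\, 2z+2 : z \in \supp(C^{(k)})\}$ satisfies
$\supp(C^{(k-1)}) \subseteq T \subseteq [2n]$ and $|T| \leq 6t$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sumset}, for every $j$ the support of $C^{(j)}$ consists of the
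numbers $f_j(x) + f_j(y)$ with $x \in \supp(A)$ and $y \in \supp(B)$. The first
inclusion now follows from $f_{k-1}(x) - 2f_k(x) \in \{0,1\}$, and the second
from $f_k(x) \leq n/2 - 1$. By~\eqref{eq:floor}, $f_k(x) + f_k(y)$ equals
$f_k(x+y)$ or $f_k(x+y) - 1$. As $x+y$ takes only $t$ values, we get
$\norm{C^{(k)}}_0 \leq 2t$ and thus $|T| \leq 6t$.
\end{proof}

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Nonzero vectors $A, B \in \Nat^n$, where $n$ is a power of two
\Statex \textbf{Output:} $A \star B$
\State $T \gets \{0\}$
\For{$k \gets \log n, \dots, 1, 0$}
  \State $S \gets T$; \ $C \gets 0$; \ $m \gets$ the smallest power of two that is at least $8|T|$
  \While{$S \neq \emptyset$}
    \State Find a multiplier $a$ for $S$ and $T$ by Lemma~\ref{lem:isolate}\label{line:find}
    \State $D \gets h_a(A^{(k)}) \star_m h_a(B^{(k)})$
    \For{each $z \in S$ that is isolated under $a$}
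      \State $C_z \gets D_{h_a(z)} + D_{h_a(z)-1}$, and remove $z$ from $S$\label{line:read}
    \EndFor
  \EndWhile
  \State $T \gets \{2z,\, 2z+1,\, 2z+2 : z \in \supp(C)\}$
\EndFor
\State \Return $C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness and Running Time of Algorithm~\ref{alg:main}]\label{lem:alg}
Algorithm~\ref{alg:main} returns $A \star B$. It computes $O(\log t \log n)$
cyclic convolutions of length $O(t)$ with entries at most $t\Delta$, and spends
time $O(t \log^2 t \log^3 n)$ on all other steps.
\end{lemma}
\begin{proof}
We show by downward induction on $k$ that iteration $k$ starts with
$\supp(C^{(k)}) \subseteq T \subseteq [2n]$ and $|T| \leq 6t$, and ends with
$C = C^{(k)}$. The conditions on $T$ hold for $k = \log n$. Suppose that they
hold for~$k$. By Lemma~\ref{lem:isolate}, each round of the while-loop removes
more than half of $S$, so the loop ends after $O(\log t)$ rounds. By
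Lemma~\ref{lem:read} applied to $A^{(k)}$ and $B^{(k)}$, Line~\ref{line:read}
assigns the value $C^{(k)}_z$ to every $z \in T$. Both $C$ and $C^{(k)}$ vanish
outside $T$, so $C = C^{(k)}$. If $k \geq 1$, Lemma~\ref{lem:scale} gives the
conditions on $T$ for $k-1$. The algorithm therefore returns
$C^{(0)} = A \star B$.

There are $O(\log t \log n)$ rounds in total. Each computes one cyclic
convolution of length $m < 16|T| = O(t)$, whose input and output entries are at
most $\norm{A}_1 \norm{B}_1 = \norm{A \star B}_1 \leq t\Delta$ and so fit into
$O(1)$ words. Line~\ref{line:find} takes time $O(t \log t \log^2 n)$ per round.
Hashing the two vectors takes time $O(t)$, and so does finding the isolated
elements, by counting the elements of $T$ in each bucket. Finally, for each $k$
we build $A^{(k)}$, $B^{(k)}$ and the next set $T$ by sorting, in time
$O(t \log t)$.
\end{proof}

\noindent
Since $t < 2n$, each of these cyclic convolutions takes time
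$O(t \log^3(n\Delta))$ by the bound in Section~\ref{sec:prelim}. The total time
is therefore $O(t \log^5(n\Delta))$, which proves Theorem~\ref{thm:main}.

\end{document}
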